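\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\HH}{\mathbf{H}}

\begin{document}

\title[Self-similar profiles of every vanishing order]{Self-similar profiles of every vanishing order\\ for the generalized Constantin--Lax--Majda model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that for every $a>0$ and every $k>0$, the generalized Constantin--Lax--Majda model has an odd self-similar profile that has one sign on the half-line and vanishes to order $k$ at the origin. The profile is interiorly smooth when $k$ is an odd integer. For $k\ge2$ the range of $a$ is sharp: no such profile exists when $a\le0$. It follows that the model has infinitely many exact self-similar finite-time blowups with interiorly smooth profiles for each $0<a\le 2/(\pi^2-2)$ and, after time reversal, for each $a>1/3$. The construction is a fixed-point argument that uses no monotonicity or convexity. Compactness comes from a lower bound on the flux of vorticity.
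\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the generalized Constantin--Lax--Majda (gCLM) equation
\begin{equation}\label{gclm}
\om_t+au\om_x=u_x\om,\qquad u_x=\HH(\om),\qquad u(0)=0,
\end{equation}
on $\R$, where $\HH$ is the Hilbert transform. It imitates the vorticity form of the 3D Euler equations, with the parameter $a$ setting the strength of advection against vortex stretching. The cases $a=0$ and $a=1$ are due to Constantin, Lax and Majda \cite{CLM} and to De Gregorio \cite{DG}, and the full family to Okamoto, Sakajo and Wunsch \cite{OSW}.

A self-similar finite-time blowup is a solution of the form
\begin{equation}\label{ansatz}
\om(x,t)=(T-t)^{-1}\,\Omega\big(x/(T-t)^{c_l}\big).
\end{equation}
Its profile solves
\begin{equation}\label{profile}
(c_lx+aU)\Omega'=(c_\om+U')\Omega,\qquad U'=\HH(\Omega),\qquad U(0)=0,
\end{equation}
with $c_\om=-1$. Equation \eqref{profile} is invariant under
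\begin{equation}\label{scaling}
(\Omega(x),c_l,c_\om)\mapsto(\alpha\Omega(\ell x),\alpha c_l,\alpha c_\om),\qquad \alpha\ne0,\quad \ell>0,
\end{equation}
so any solution with $c_\om\neq0$ gives a blowup. Following \cite{HQWW}, we call $\Omega$ \emph{interiorly smooth} if it is smooth on $\R$, or has compact support and is smooth in the interior of that support.

Huang, Qin, Wang and Wei \cite{HQWW} constructed one such blowup profile for each $a\le1$. It is odd and non-positive on $[0,\infty)$, and it has a simple zero at the origin. We construct profiles with a zero of any order, for all $a>0$. Set
\[
a_*=\frac{2}{\pi^2-2}\approx0.2541 .
\]

\begin{theorem}\label{informal}
Let $k$ be a positive odd integer. For every $a>0$, equation \eqref{profile} has a solution $(\Omega,c_l,c_\om)$ such that $\Omega$ is odd, locally H\"older continuous and interiorly smooth, decays at least algebraically, is non-positive on $[0,\infty)$ with connected support, and satisfies $\Omega(x)\sim-x^k$ as $x\to0$. Moreover:
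\begin{enumerate}
\item If $a\le\max\{1/k,a_*\}$, then $c_\om<0$, so a positive multiple of $\Omega$ is the profile of a blowup \eqref{ansatz}.
\item If $a\le 3/(4k+1)$, this blowup is focusing ($c_l>0$) and $\Omega$ is smooth on $\R$.
\item If $a\ge\frac13+\frac4{3k}$, then $c_\om>0$, so a negative multiple of $\Omega$ is the profile of a blowup \eqref{ansatz}.
\end{enumerate}
In particular, for each $a\in(0,a_*]\cup(1/3,\infty)$, equation \eqref{gclm} has infinitely many self-similar blowups with interiorly smooth profiles, no two of which are related by \eqref{scaling}.
\end{theorem}

For $k\ge3$ the condition $a>0$ is also necessary, in the class of profiles defined in Section \ref{sec:eq}. There we state a detailed version of the theorem for all real $k>0$.

We first recall earlier work. Elgindi and Jeong \cite{EJ} found smooth profiles for small $|a|$, and H\"older profiles of order $k<1$ for small $|a|k$; see also \cite{Z}. An explicit profile for $a=1/2$ was given in \cite{C,LSS}. For $a=1$, Chen, Hou and Huang \cite{CHH} obtained a compactly supported profile, and Huang, Tong and Wei \cite{HTWei} obtained infinitely many sign-changing ones. Huang and Li \cite{HL} showed that the profiles of \cite{HQWW} describe blowups from $C_c^\infty$ data. Hou, Qin and Song \cite{HQS} constructed a branch with $k=1$ near $a=3/2$, along which $c_\om$ has the sign of $a-3/2$.

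Closest to our question is the work of Huang, Tong and Wang \cite{HTWang} on data with $\om_x(0)=0$. They observed numerically that, for $a>0$, such data can lead to regular profiles with the same degeneracy, whereas for $a\le0$ they found singular limiting profiles. Our results prove that regular degenerate profiles exist, and show that $a=0$ is the exact dividing line for odd profiles of one sign.

Theorem \ref{informal} also adds to \cite{HQWW} in two smaller ways. Combined with their theorem, it gives an interiorly smooth self-similar blowup for every real $a$. For $k=1$, part (2) enlarges their focusing range from $a<0.5269$ to $a\le3/5$.

From \cite{HQWW} we take the idea of integrating \eqref{profile} for a given velocity and applying Schauder's theorem, as well as the identity \eqref{id0} below. Their invariant set relies on the monotonicity of $\Omega(x)/x$, which fails for $k>1$. We instead stop the self-similar flow at a finite time, which gives a problem that is easy to solve, and then let this time tend to infinity. The limit is controlled by a formula for the flux $(c_lx+aU)\Omega$ as an integral with a positive kernel. Formulas of this type, and the mass coordinate used in Section \ref{sec:rigid}, are familiar for steady states of Keller--Segel models \cite{CCH}.

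Some questions remain open. We do not determine the sign of $c_\om$ between the ranges in (1) and (3). For $a_*<a\le1/3$ we therefore obtain infinitely many self-similar solutions, but we cannot exclude that almost all of them have $c_\om=0$. We prove uniqueness only for $a=1/k$, and we do not study stability. The blowups in (3) are time reversals of decaying solutions. Their profiles are not smooth at the edge of the support, and we do not claim that they arise from smooth data.

Section \ref{sec:eq} contains the precise statements and three integral identities. Section \ref{sec:ex} constructs the solutions, and Section \ref{sec:prop} establishes their properties. Section \ref{sec:rigid} treats non-existence and uniqueness. Elementary kernel estimates are collected in the appendix.

\section{The self-similar profile equation}\label{sec:eq}

\subsection{Self-similar profiles}
From now on we write $\om,u$ for $\Omega,U$. We call $(\om,c_l,c_\om)$ a \emph{signed profile of order $k>0$} if:
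\begin{itemize}
\item $\om$ is odd, locally H\"older continuous on $\R$, and $O(|x|^{-\eps})$ at infinity for some $\eps>0$;
\item for some $L\in(0,\infty]$, the function $w=-\om$ is positive and $C^1$ on $(0,L)$ and vanishes on $[L,\infty)$, and \eqref{profile} holds on $(0,L)$;
\item $w(x)/x^k$ has a finite positive limit as $x\to0+$.
\end{itemize}
For such a profile $u'$ is continuous on $\R$.

\begin{theorem}\label{main}
For every $a>0$ and $k>0$ there is a signed profile of order $k$ with $c_lx+au>0$ on $(0,L)$. It is smooth on $(0,L)$, and on $(-L,L)$ if $k$ is an odd integer. One of the following holds, with some $C\in(0,\infty)$:
\begin{enumerate}
\item $c_l<0$: then $L<\infty$ and $w(x)\sim C(L-x)^p$ as $x\to L-$, where
\[
p=\frac{c_\om+u'(L)}{c_l+au'(L)}>0.
\]
\item $c_l=0$: then $L=\infty$, $c_\om<0$, and $\ln w(x)\sim-Cx^2$ as $x\to\infty$.
\item $c_l>0$: then $L=\infty$, $c_\om<0$, and $w(x)\sim Cx^{c_\om/c_l}$ as $x\to\infty$.
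\end{enumerate}
Case (1) occurs if $a\ge1/k$, and case (3) occurs if $a\le3/(4k+1)$. If $a\le\max\{1/k,a_*\}$, then $c_\om<0$; if in addition $k\ge1$, then $\om\in L^\infty(\R)\cap\dot H^1(\R)$.
\end{theorem}

The second theorem applies to all signed profiles, however they are constructed.

\begin{theorem}\label{rigid}
Let $k>0$.
\begin{enumerate}
\item If $a\le0$ and $k\ge2$, there is no signed profile of order $k$.
\item If $a\ge\frac13+\frac4{3k}$, every signed profile of order $k$ has $c_\om>0$.
\item If $a=1/k$, the signed profile of order $k$ is unique up to \eqref{scaling}.
\end{enumerate}
\end{theorem}

Theorem \ref{informal} follows from Theorems \ref{main} and \ref{rigid}(2), since \eqref{scaling} preserves the order.

\subsection{Reformulation of the problem}
We use $s=\ln x$ as a second coordinate on $(0,\infty)$, so that $\mathrm{d}s=\mathrm{d}x/x$. The letters $C,\delta,\eps$ denote positive constants that may change from line to line. For $w\ge0$ on $(0,\infty)$, put
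\[
\mathrm{d}\mu=\frac2\pi w\dd s,\qquad B(x)=\mu\big((0,x)\big),\qquad b=b(w)=\mu\big((0,\infty)\big).
\]
If $b<\infty$, the velocity of the odd extension of $-w$ is given by
\begin{equation}\label{BS}
u(x)=\frac1\pi\int_0^\infty\ln\Big|\frac{x+y}{x-y}\Big|w(y)\dd y,\qquad
u'(x)=\frac1\pi\,\mathrm{P.V.}\!\int_0^\infty\Big(\frac1{y-x}+\frac1{y+x}\Big)w(y)\dd y .
\end{equation}
Thus
\[
\psi(x):=\frac{u(x)}x=\int K(x/y)\dd\mu(y),\qquad K(r)=\frac1{2r}\ln\Big|\frac{1+r}{1-r}\Big| .
\]
The estimates we need for $\psi$ are listed in Lemma \ref{kernel}. Given $c_l$ and $c_\om$, set
\[
v=c_lx+au,\quad g=\frac vx,\quad g_0=c_l+ab,\quad J=vw,\quad \kappa=-(c_l+c_\om),\quad \lambda=\frac{c_l}a-c_\om .
\]
The profile equation $vw'=(c_\om+u')w$ can be written as
\begin{equation}\label{cons}
J'=\big((1+a)u'-\kappa\big)w,
\end{equation}
or, if $a\ne0$ and wherever $vw\ne0$, as
\begin{equation}\label{logeq}
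\Big(\ln w-\frac1a\ln|v|\Big)'=-\frac\lambda v .
\end{equation}
For a signed profile of order $k$ we have $u'(0)=b$. By the mean value theorem, $\partial_s\ln w\to k$ along some sequence $x\to0$. The equation then gives
\begin{equation}\label{rel}
c_\om+b=kg_0,\qquad \lambda=(1/a-k)g_0,\qquad \kappa=(1+a)b-(1+k)g_0 .
\end{equation}

In the construction we normalize $g_0=1$. That is, we associate with $w$ the quantities
\begin{equation}\label{norm}
c_l=1-ab,\qquad c_\om=k-b,\qquad g=1+a(\psi-b),\qquad\lambda=1/a-k ,
\end{equation}
and we solve the integrated form of \eqref{logeq},
\begin{equation}\label{rep}
w=v^{1/a}e^{-\lambda\tau},\qquad \tau(x)=\ln x+\int_0^x\Big(\frac1{g(y)}-1\Big)\frac{\mathrm{d}y}{y} .
\end{equation}
Since $\tau'=1/v$, the function $\tau$ is the time along the flow of $v$.

\subsection{Integral identities}
The next lemma allows $w$ to jump to zero at the end of its support.

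\begin{lemma}\label{identities}
Let $0<R\le\infty$. Let $w$ be a bounded positive $C^1$ solution of \eqref{cons} on $(0,R)$ that has a limit at $R$ and vanishes beyond $R$. Suppose that $w=O(x^\eps)$ at $0$ and $w=O(x^{-\eps})$ at infinity. Write $m(x)=\int_0^xw$, $n(x)=\int_x^Rw$ and $M=m+n$. Then
\begin{equation}\label{id0}
\int g\dd\mu+\frac2\pi(gw)(R-)=\frac{1+a}2b^2-\kappa b .
\end{equation}
If $a>0$, $M<\infty$ and $J(R-)=0$, then
\begin{equation}\label{id1}
\kappa=\frac{1+a}{\pi M}\iint\frac{w(y)w(z)}{y+z}\dd y\dd z<\frac{1+a}4\,b .
\end{equation}
If $R<\infty$, then for $0<x<R$,
\begin{equation}\label{flux}
MJ(x)=m(x)J(R-)+\frac{1+a}\pi\int_0^R\!\!\int_x^R\!\!\int_0^x\Gamma(y,z,t)\,w(y)w(z)w(t)\dd y\dd z\dd t,
\end{equation}
where
\[
\Gamma(y,z,t)=\frac1{z-y}+\frac1{y+t}-\frac1{z+t}>0 .
\]
If moreover $a>0$ and $J(R-)\ge0$, then
\begin{equation}\label{fluxineq}
v\,\Big(\ln\frac mn\Big)'=\frac{MJ}{mn}\ \ge\ \frac m{2\pi x}+\frac2{\pi n}\int_x^R\!\!\int_0^x\frac{y\,w(y)w(z)}{z^2-y^2}\dd y\dd z .
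\end{equation}
\end{lemma}

\begin{proof}
We have $u'(x)=\mathrm{P.V.}\int\frac{y^2}{y^2-x^2}\dd\mu(y)$, and this kernel minus $\frac12$ is antisymmetric. Since $w\in L^1(\mathrm{d}s)\cap L^2(\mathrm{d}s)$, it follows that $\int u'\dd\mu=b^2/2$. Dividing \eqref{cons} by $x$ and integrating gives \eqref{id0}.

Integrating \eqref{cons} itself gives the equality in \eqref{id1}, because the term $1/(y-x)$ in \eqref{BS} is antisymmetric. The inequality follows from $\frac1{y+z}<\frac14(\frac1y+\frac1z)$ for $y\ne z$.

Next integrate \eqref{cons} over $(0,x)$ and over $(x,R)$, and eliminate $\kappa$:
\[
MJ(x)=mJ(R-)+(1+a)\Big(n\int_0^xu'w-m\int_x^Ru'w\Big).
\]
Insert \eqref{BS}. By antisymmetry, the singular part of the kernel contributes only through pairs of points on opposite sides of $x$. This gives the first term of $\Gamma$, and the regular part gives the other two.

Finally, keep only $t<x$ in \eqref{flux}. There $\frac1{y+t}\ge\frac1{2x}$. Since $y$ and $t$ now range over the same interval, we may replace $\frac1{z+t}$ by $\frac1{z+y}$. This yields \eqref{fluxineq}.
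\end{proof}

\section{Existence of solutions by a fixed-point method}\label{sec:ex}
In this section and the next, $a>0$ and $k>0$ are fixed and we use the normalization \eqref{norm}. Put $b_0=2(1+k)/(1+a)$.

\subsection{A truncated problem}
Let $w\ge0$ be bounded, with $w=O(x^k)$ at $0$ and $b\le b_0$. By Lemma \ref{kernel}, $g$ is bounded and locally log-Lipschitz, and $g=1+O(x^\eps)$. Hence $\tau$ is defined by \eqref{rep} up to the first zero of $g$, or on $(0,\infty)$ if there is none. By Lemma \ref{kernel}(5), it increases from $-\infty$ to $+\infty$ on this interval. For $S\ge0$, let $R$ be the point where $\tau=S$, and define
\[
\mathbf{R}_S(w)=v^{1/a}e^{-\lambda\tau}\,\mathbf 1_{(0,R)} .
\]
Since $1-1/g\le(g-1)_+$, Lemma \ref{kernel}(1) gives $\ln x-\tau\le C$. Writing $v^{1/a}e^{-\lambda\tau}=e^{k\tau}g^{1/a}(xe^{-\tau})^{1/a}$, we obtain
\begin{equation}\label{basic}
x\le C_0e^{\tau},\qquad \mathbf{R}_S(w)\le C_0e^{k\tau}g^{1/a}\qquad\text{on }(0,R),
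\end{equation}
where $C_0$ depends only on $a$ and $k$. This holds for either sign of $\lambda$.

\begin{lemma}\label{trunc}
For each $S\ge0$ there is a bounded function $w_S=O(x^k)$ with $b(w_S)<b_0$ and $w_S=\mathbf{R}_S(w_S)$. It satisfies \eqref{fluxineq}.
\end{lemma}

\begin{proof}
Let $\mathbb D$ be the set of $w\in L^2(0,C_0e^S)$, extended by zero, such that
\[
0\le w\le N,\qquad b(w)\le b_0,\qquad w(x)\le\frac{\pi k}{4a}\Big(\frac x{x_1}\Big)^k\ \text{ on }(0,x_1).
\]
It is non-empty, convex, and compact and metrizable in the weak topology.

For $w\in\mathbb D$, Lemma \ref{kernel}(3) gives $g\le G:=C\ln(2+N)$. Fix $N$ so large that $C_0e^{kS}G^{1/a}\le N$. Then \eqref{basic} shows that $\mathbf{R}_S(w)\le N$ and $R\le C_0e^S$. On $(0,x_1)$ we have $g\ge1-aB\ge1-\frac12(x/x_1)^k$. Hence $\tau\le\ln x+1/k$ and $\mathbf{R}_S(w)\le eC_0G^{1/a}x^k$ there. Thus, for small $x_1$, the map
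\[
w\mapsto\theta\,\mathbf{R}_S(w),\qquad\theta=\min\{1,\ b_0/b(\mathbf{R}_S(w))\},
\]
sends $\mathbb D$ into itself.

Suppose that $w_j\rightharpoonup w$ in $\mathbb D$. The uniform bound near $0$ gives $b_j\to b$ and $\psi_j\to\psi$ pointwise. By Lemma \ref{kernel}(3) and (4), $g_j\to g$ locally uniformly, and $|g_j-1|\le Cx^\eps$ near $0$. So $\tau_j\to\tau$ locally uniformly before the first zero of $g$, and $R_j\to R$. By dominated convergence, $\mathbf{R}_S(w_j)\to\mathbf{R}_S(w)$ in $L^2(\mathrm{d}x)$ and in $L^1(\mathrm{d}s)$. The map is therefore continuous, and the Schauder--Tychonoff theorem gives a fixed point $w=\theta\,\mathbf{R}_S(w)$.

This function is locally H\"older continuous on $(0,R]$. By Lemma \ref{kernel}(3) it is smooth on $(0,R)$, where it solves \eqref{logeq} whatever the value of $\theta$. So Lemma \ref{identities} applies, with $g>0$ on $(0,R]$. The left side of \eqref{id0} is positive, and by \eqref{norm} the right side equals $b\,(1+k-\frac{1+a}2b)$. Hence $b<b_0$, which forces $\theta=1$.
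\end{proof}

\subsection{Removing the truncation}

\begin{proposition}\label{limit}
There are $L\in(0,\infty]$ and a function $w$, positive and smooth on $(0,L)$ and zero beyond $L$, with the following properties: $b<\infty$; $g>0$ and \eqref{rep} hold on $(0,L)$; and $\tau\to\infty$ as $x\to L$. If $L<\infty$, then \eqref{fluxineq} holds with $R=L$.
\end{proposition}

\begin{proof}
Quantities attached to $w_S$ carry the index $S$, and constants do not depend on $S$. We set $\tau_S=S$ on $[R_S,\infty)$.

\smallskip
\noindent\textbf{Step 1: Bounds near the origin.}
Consider the largest interval $(0,x_S)\subset(0,R_S)$ on which $aB_S\le\frac12$ and $\int_{(0,x)}B_S\dd s\le1$. There $g_S\ge1-aB_S\ge\frac12$ and $\tau_S\le\ln x+2a$. By \eqref{basic}, $w_S\le Cx^kg_S^{1/a}$, so Lemma \ref{kernel}(2) gives $B_S\le Cx^k$. Thus for $x$ below a fixed small number, neither constraint is reached and $\tau_S<0$. Using \eqref{rep} and Lemma \ref{kernel}(1), we find a fixed $x_0\in(0,R_S)$ such that, for $x\le x_0$,
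\begin{equation}\label{origin}
B_S\le Cx^k,\qquad \int_{(0,x)}\Big|\frac1{g_S}-1\Big|\dd s\le Cx^\eps,\qquad w_S\ge\delta x^k .
\end{equation}

\smallskip
\noindent\textbf{Step 2: Local convergence.}
By Helly's theorem, along a sequence $S\to\infty$ the functions $\tau_S$ converge pointwise to a non-decreasing $\tau:(0,\infty)\to(-\infty,\infty]$. Let $L=\sup\{x:\tau(x)<\infty\}\ge x_0$.

A compact subinterval of $(0,L)$ lies in $(0,R_S)$ for large $S$, and $w_S\le Cg_S^{1/a}$ on it by \eqref{basic}. By Lemma \ref{kernel}(6), the functions $w_S$ and $g_S$ are locally uniformly bounded, and the $g_S$ have a common local log-Lipschitz modulus. Since $\tau_S$ is locally bounded, Lemma \ref{kernel}(5) bounds $g_S$ from below. Passing to a subsequence, $g_S\to\bar g>0$ and $w_S\to w>0$ locally uniformly on $(0,L)$. By \eqref{origin}, the relations \eqref{rep} hold with $\bar g$ in place of $g$. Extend $w$ by zero. Fatou's lemma gives $b(w)\le b_0$.

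\smallskip
\noindent\textbf{Step 3: No mass is lost if $L<\infty$.}
For $x_0\le x<\min\{R_S,2L\}$ we have $\delta\le m_S(x)\le C$, by \eqref{origin} and $b_S\le b_0$. So \eqref{fluxineq} shows that $\ln(m_S/n_S)$ grows at a rate at least $\delta$ with respect to $\tau_S$. Hence
\[
1+\frac C{n_S(x)}\ \ge\ \frac{n_S(x_0)}{n_S(x)}\ \ge\ \delta e^{\delta\tau_S(x)} .
\]
Fix a large $t$, and for $S>t$ let $X_S$ be the point where $\tau_S=t$. By the definition of $L$, $\limsup X_S\le L$. The last inequality then gives
\[
\int_{X_S}^\infty w_S\dd x\le Ce^{-\delta t}\qquad\text{for large }S.
\]
On $(0,X_S)$ the functions $w_S$ are bounded in $L^2(\mathrm{d}x)$, by \eqref{basic} and Lemma \ref{kernel}(2). Since $t$ is arbitrary, $w_S\to w$ in $L^1((0,\infty),\mathrm{d}x)$. With \eqref{origin} this gives $b_S\to b$. By Fatou's lemma, \eqref{fluxineq} passes to the limit, with $x\bar g$ in place of $v$.

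\smallskip
\noindent\textbf{Step 4: Identification of $\bar g$.}
For $0<x<L$ we pass to the limit in
\[
g_S(x)=1+a\int\big(K(x/y)-1\big)\dd\mu_S(y).
\]
Small $y$ contribute little by \eqref{origin}. Large $y$ contribute little because $K(x/y)\to1$ and $b_S\le b_0$. For the remaining $y$ we use Steps 2 and 3. Thus $\bar g=1+a(\psi-b)=g$. Smoothness of $w$ on $(0,L)$ follows from \eqref{rep} by repeated use of Lemma \ref{kernel}(3).

\smallskip
\noindent\textbf{Step 5: $\tau$ is unbounded.}
If $L=\infty$, this follows from \eqref{basic}. Let $L<\infty$ and suppose that $\tau$ is bounded above on $(0,L)$. Then $w\le C(1+\psi)^{1/a}$ on $(0,\infty)$. By Lemma \ref{kernel}(6) and (5), $w$ is bounded, $g$ is continuous, and $g(L)>0$. Since $K>0$,
\[
g_S(x)\ge1-ab_S+a\int_{(0,L-2\eps)}K(x/y)\dd\mu_S(y).
\]
On $[L-\eps,L+\eps]$ the right side converges uniformly to $g(x)-O(\eps\ln(1/\eps))$. So $g_S\ge g(L)/2$ there, for small $\eps$ and large $S$. Then $\tau_S(L+\eps)\le\tau_S(L-\eps)+C$, which contradicts the definition of $L$.
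\end{proof}

\section{General properties of solutions}\label{sec:prop}
Let $w$ be given by Proposition \ref{limit}. It solves the profile equation on $(0,L)$. By \eqref{rep},
\[
w=x^kg^{1/a}e^{-\lambda(\tau-\ln x)},\qquad \tau-\ln x\to0\quad\text{as }x\to0 .
\]
By Lemma \ref{kernel}(6), $g$ is bounded and uniformly $C^{1/2}$ in $s$ near $x=0$. So $w=O(x^k)$, Lemma \ref{kernel}(4) gives $g\to1$, and $w\sim x^k$.

\subsection{Asymptotic behavior}

\begin{lemma}\label{far}
If $L=\infty$, then $\lambda>0$, and case (2) or (3) of Theorem \ref{main} holds.
\end{lemma}

\begin{proof}
Since $g=c_l+a\psi>0$, Lemma \ref{kernel}(2) gives $c_l\ge0$. Suppose that $\lambda\le0$. Then $c_\om=c_l/a-\lambda\ge0$, so $\kappa\le0$. By \eqref{cons} and \eqref{BS}, for $x\ge1$,
\[
J(x)\ge\int_0^xu'w\ge\frac1\pi\int_0^1\!\!\int_0^1\frac{w(y)w(z)}{y+z}\dd y\dd z>0 .
\]
Then $w^{1+a}=Je^{-a\lambda\tau}$ is bounded away from zero for $x\ge1$, which contradicts $b<\infty$. Hence $\lambda>0$.

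If $c_l=0$, then $c_\om=-\lambda<0$. If $c_l>0$, then $g\ge c_l$ and $\tau\le s/c_l+C$ for $s\ge0$, so $w\ge\delta x^{c_\om/c_l}$. As $b<\infty$, again $c_\om<0$.

By the Cauchy--Schwarz inequality and Lemma \ref{kernel}(2), $\tau\ge s/(c_l+o(1))$ as $s\to\infty$. Thus $w\le Cx^{-\eps}g^{1/a}$ for $x\ge1$, where $\eps$ can be any positive number if $c_l=0$. By Lemma \ref{kernel}(6), $g$ is bounded, so $w=O(x^{-\eps})$. By Lemma \ref{kernel}(4), $\psi$ decays algebraically.

If $c_l>0$, it follows that $\tau-s/c_l$ converges, which gives case (3). If $c_l=0$, then $w$ decays faster than any power, and $x^2\psi\to\frac2\pi\int yw(y)\dd y$. Hence $\tau/x^2$ has a positive limit, which gives case (2).
\end{proof}

When $ak>1$, the factor $e^{-\lambda\tau}$ in \eqref{rep} is unbounded at the edge of the support. The next lemma shows that $w$ vanishes there all the same.

\begin{lemma}\label{edge}
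If $L<\infty$, then $c_l=-a\psi(L)<0$, the quotient $v/(L-x)$ has a finite positive limit at $L$, and $w\sim C(L-x)^p$, where
\[
p=\frac{\sigma-c_\om}{a\sigma-c_l}>0,\qquad\sigma:=\frac2\pi\int_0^L\frac{y\,w(y)}{L^2-y^2}\dd y<\infty .
\]
\end{lemma}

\begin{proof}
Write $r=L-x$. All estimates are for small $r>0$.

\smallskip
\noindent\textbf{Step 1: $\sigma<\infty$.}
Suppose that $\sigma=\infty$. We claim that $e^{-\lambda\tau}\le C_\eps r^{-\eps}$ for every $\eps>0$. This is clear if $\lambda\ge0$, so let $\lambda<0$. By \eqref{fluxineq},
\[
\frac{\mathrm{d}}{\mathrm{d}\tau}\ln\frac mn\ge\frac2\pi\int_0^x\frac{y\,w(y)}{L^2-y^2}\dd y\longrightarrow\infty ,
\]
so $n\le C_Ne^{-N\tau}$ for every $N$. For $\tau\ge0$ we have $v^{1+1/a}=Je^{\lambda\tau}\le J=-\mathrm{d}n/\mathrm{d}\tau$. H\"older's inequality gives
\[
\int_t^{t+1}v\dd\tau\le\big(C_Ne^{-Nt}\big)^{a/(1+a)} .
\]
Since $\mathrm{d}x=v\dd\tau$, summation shows that $r$ decays faster than any exponential of $\tau$. This proves the claim.

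By the claim and Lemma \ref{kernel}(2), $w\in L^2$ near $L$. So $v\in C^{1/2}$ near $L$, and $v(L)=0$ because $\tau\to\infty$. Now \eqref{rep} gives $w\le Cr^{1/(4a)}$, which contradicts $\sigma=\infty$.

\smallskip
\noindent\textbf{Step 2: Expansion of the velocity.}
As $\sigma<\infty$, the value $u(L)$ is finite. With $\beta=a\sigma-c_l$, formula \eqref{BS} gives
\begin{equation}\label{expand}
v(x)=v(L)+r\big(\beta+a\eta(r)\big),\qquad
\eta(r)=O(r)+\frac1\pi\int_0^LE(r/\rho)\,w(L-\rho)\frac{\mathrm{d}\rho}\rho,
\end{equation}
where $E(t)=-t^{-1}\ln|1-t|-1$. The function $E$ is $O(t)$ at $0$, bounded below, and negative for $t\ge2$. Its only singularity is logarithmic, at $t=1$. The measure $w(L-\rho)\dd\rho/\rho$ is finite. Dominated convergence, Fubini's theorem and Minkowski's inequality give, respectively,
\begin{equation}\label{eta}
\liminf_{r\to0}\eta\ge0,\qquad\int_0^{L/2}\eta_+\frac{\mathrm{d}r}r<\infty,\qquad
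\int_r^{2r}|\eta(\rho)|^q\frac{\mathrm{d}\rho}\rho\le C_q\quad(1\le q<\infty).
\end{equation}
If $v(L)>0$, the first property contradicts $\tau\to\infty$. If $v(L)<0$, the second contradicts $v>0$ on $(0,L)$. So $v(L)=0$, that is, $c_l=-a\psi(L)<0$. In particular $\beta>0$.

\smallskip
\noindent\textbf{Step 3: The exponent.}
By \eqref{expand} and \eqref{eta}, $\beta^{-1}-a\beta^{-2}\eta_+\le r/v\le\beta^{-1}+o(1)$. Therefore
\[
\beta^{-1}\ln(1/r)-C\le\tau\le\big(\beta^{-1}+o(1)\big)\ln(1/r).
\]
Hence $w=(v/r)^{1/a}r^{p+o(1)}$, with $p=1/a+\lambda/\beta=(\sigma-c_\om)/\beta$. If $\lambda\ge0$, then $p>0$. If $\lambda<0$, the lower bound for $\tau$ gives $w\ge\delta r^p$, and $\sigma<\infty$ forces $p>0$.

Now $w\le Cr^{p/2}(1+|\eta|)^{1/a}$. By \eqref{eta}, the $L^2(\mathrm{d}\rho/\rho)$ norm of $w(L-\rho)$ on $[2^{-j},2^{1-j}]$ is $O(2^{-jp/2})$. The norm of $E(r/\rho)$ on the same interval is $O(\min\{1,2^jr\})$. Summing over $j$ gives $\eta=O(r^\eps)$. Hence $v/r\to\beta$ and $\tau-\beta^{-1}\ln(1/r)$ converges, so $w\sim Cr^p$.
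\end{proof}

\subsection{Regularity}

\begin{lemma}\label{reg}
The odd extension $\om$ of $-w$ is locally H\"older continuous on $\R$. If $k$ is an odd integer, then $\om\in C^\infty(-L,L)$.
\end{lemma}

\begin{proof}
Let $L<\infty$, let $x<L$ and $x'$ be close to $L$, and put $r=L-x$, $d=|x-x'|$. Recall that $v\in C^{1/2}$ and $v\sim\beta r$. If $d\le r^4$, then \eqref{rep} gives $|\ln w(x)-\ln w(x')|\le Cd^{1/2}/r\le Cd^{1/4}$. If $d>r^4$, then $w(x)$ and $w(x')$ are both $O(d^{p/4})$. The same argument works at the origin, with $x$ and $k$ in place of $r$ and $p$.

Let $k$ be an odd integer, and suppose that $\om\in C^{j,\nu}_{\rm loc}(-L,L)$ with $j\ge0$ and $0<\nu<1$. Then $u'$ and $g=c_l+a\int_0^1u'(tx)\dd t>0$ are even and lie in this space. So does $h=(c_\om+u')/g-k$, and $h(0)=0$. The equation reads $x\om'=(k+h)\om$, whence
\[
\om'(x)=-x^{k-1}\big(k+h(x)\big)\exp\int_0^1h(tx)\frac{\mathrm{d}t}t .
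\]
The right side lies in $C^{j,\nu}_{\rm loc}(-L,L)$, and induction on $j$ finishes the proof.
\end{proof}

\subsection{Estimates of the scaling factors}

\begin{lemma}\label{signs}
If $c_l\le0$, then $a>3/(4k+1)$. If $c_\om\ge0$, then $a>\max\{1/k,a_*\}$.
\end{lemma}

\begin{proof}
Let $c_l\le0$, that is, $b\ge1/a$. Then $w$ has compact support or decays rapidly, so \eqref{id1} applies. Since $\kappa=(1+a)b-(1+k)$, it gives $\frac34(1+a)b<1+k$. Hence $3(1+a)<4a(1+k)$, which is the first claim.

Let $c_\om\ge0$. By Lemmas \ref{far} and \ref{edge}, $L<\infty$ and $c_l<0$. Hence $\lambda=c_l/a-c_\om<0$, that is, $a>1/k$. Dilate so that $L=1$, and put $\psi_*=\psi(1)=-c_l/a$ and $P=\int yw(y)\dd y$. We use the formula
\[
\frac1\pi\int_0^1\ln\Big|\frac{x+y}{x-y}\Big|\frac{\sqrt{1-x^2}}x\dd x=\frac\pi2-y,\qquad0<y<1 .
\]
To check it, note that the left side tends to $\frac1\pi\int_0^\infty\ln|\frac{t+1}{t-1}|\frac{\mathrm{d}t}t=\frac\pi2$ as $y\to0$, and that its derivative is $\frac2\pi\,\mathrm{P.V.}\int_0^1\frac{\sqrt{1-x^2}}{x^2-y^2}\dd x=-1$. Since $g>0$, we have $\psi>\psi_*$ on $(0,1)$. Therefore
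\[
\frac\pi2M-P=\int_0^1\psi\sqrt{1-x^2}\dd x>\frac\pi4\psi_*,\qquad\text{so}\qquad
P<\frac\pi4(2M-\psi_*)\le\frac{\pi M^2}{4\psi_*} .
\]
On the other hand, \eqref{id1} and Jensen's inequality give $\kappa\ge(1+a)M^2/(2\pi P)$. As $c_\om\ge0$,
\[
a\psi_*=-c_l\ge\kappa>\frac{2(1+a)}{\pi^2}\,\psi_* .
\]
This says that $a>a_*$.
\end{proof}

The proof of the first claim applies equally to the profiles of \cite{HQWW} with $0<a\le1$.

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{limit} and Lemmas \ref{far}--\ref{reg}, $(\om,c_l,c_\om)$ is a signed profile of order $k$ with the stated smoothness and asymptotics; note that $u'(L)=-\sigma$ when $L<\infty$. If $a\ge1/k$, then $\lambda\le0$, so $L<\infty$ by Lemma \ref{far}. The other sign statements are Lemma \ref{signs}.

Finally, $w'=(c_\om+u')w/v$, where $u'$ is continuous and belongs to $L^q(\R)$ for large $q$. The factor $w/v$ is $O(x^{k-1})$ at $0$, $O((L-x)^{p-1})$ at a finite $L$, and $O(x^{-1-\eps})$ at infinity. So $\om$ is locally absolutely continuous, and \eqref{profile} holds on $\R$ in the sense of distributions. When $L<\infty$, the inequality $\ln\frac{1+t}{1-t}<\frac{2t}{1-t^2}$ for $0<t<1$ gives $\psi(L)<\sigma$. Hence $c_\om<0$ implies $p>1/(2a)$. If $k\ge1$ and $a\le\max\{1/k,a_*\}\le1$, then $p>1/2$, and in all three cases $\om'\in L^2(\R)$.
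\end{proof}

\section{Non-existence and uniqueness}\label{sec:rigid}
We now consider an arbitrary signed profile of order $k$, without the normalization \eqref{norm}. Lemma \ref{identities} applies with $R=L$. By \eqref{id0} and \eqref{rel},
\[
kg_0b=\frac{b^2}2+a\Big(\int\psi\dd\mu-\frac{b^2}2\Big).
\]
Since $\psi\ge b-B$, the bracket is non-negative. Hence
\begin{equation}\label{g0}
g_0>0\qquad\text{if }a\ge0 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{rigid}(1)]
Let $k\ge2$, and put $f=w/x$ and $\varphi=(\psi-b)/x$. Then $f\in L^2(\mathrm{d}s)$. Also $\varphi\in L^2(\mathrm{d}s)$, because $(K(r)-1)/r$ is integrable with respect to $\mathrm{d}r/r$. By \eqref{BS},
\[
2\varphi+\partial_s\varphi=\frac{u'-b}x=\frac1\pi\,\mathrm{P.V.}\!\int_\R\frac{f(s')}{\sinh(s'-s)}\dd s' .
\]
The operator on the right is the Fourier multiplier $i\tanh(\pi\xi/2)$ in the variable $s$. Plancherel's theorem gives
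\[
\int\frac{u'-b}x\,f\dd s=0,\qquad
Q:=\int\varphi f\dd s=\frac1{2\pi}\int_\R\frac{\xi\tanh(\pi\xi/2)}{4+\xi^2}|\hat f(\xi)|^2\dd\xi>0 .
\]
By \eqref{rel}, equation \eqref{cons} reads $J'=\big((1+k)g_0+(1+a)(u'-b)\big)w$. Multiply it by $x^{-3}$, integrate over $(\eps,L)$, use $g=g_0+ax\varphi$, and let $\eps\to0$. The result is
\[
3aQ=g_0\lim_{\eps\to0}\Big(\frac{w(\eps)}{\eps^2}+(k-2)\int_\eps^L\frac w{x^3}\dd x\Big).
\]
The limit is finite and positive for every $k\ge2$, so $g_0$ has the sign of $a$. For $a=0$ this contradicts \eqref{g0}.

Let $a<0$. Then $g_0<0$, and \eqref{rel} gives $c_\om<0$ and $\lambda>0$. Let $(0,\ell)$ be the largest interval on which $w>0>v$. By \eqref{logeq},
\[
\big(\ln(w|v|^{1/|a|})\big)'=\lambda/|v|>0\qquad\text{on }(0,\ell),
\]
so $\ell=\infty$. Since $\psi\to0$ at infinity, $c_l\le0$ and $|v|\le(|c_l|+\delta)x$ for large $x$, for any $\delta>0$. Thus
\[
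\ln w\ge\Big(\frac\lambda{|c_l|+\delta}-\frac1{|a|}\Big)\ln x-C .
\]
As $\lambda=|c_l|/|a|+|c_\om|$, the coefficient is positive for small $\delta$. This contradicts the decay of $w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}(2)]
Suppose that $c_\om\le0$. By \eqref{rel}, $g_0\le b/k$, so
\[
\kappa\ge-c_l=ab-g_0\ge(a-1/k)b>0 .
\]
If $L=\infty$, then \eqref{logeq} and $\psi=O(x^{-\eps})$ give $w\sim Cx^{c_\om/c_l}$, which does not decay. So $L<\infty$, and \eqref{id1} gives $a-1/k<(1+a)/4$. This means that $a<\frac13+\frac4{3k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}(3)]
Here $\lambda=0$. By \eqref{g0} and \eqref{logeq}, $v=Cw^a$ near $0$, and hence on all of $(0,L)$. The first paragraph of the proof of Lemma \ref{far} shows that $L<\infty$. Then $v(L)=0$, $c_l<0$ and $v'(L)=c_l+au'(L)<0$. So $w$ vanishes to order exactly $k$ at both $0$ and $L$.

Take two such profiles $w_1,w_2$, scaled so that $M=1$, and let $X_i:(0,1)\to(0,L_i)$ be the inverse of $m_i$. By the endpoint behavior, the infimum $r_-$ and the supremum $r_+$ of $X_2'/X_1'$ are positive and finite. In the mass coordinate, \eqref{flux} becomes
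\[
\mathcal J_i(m):=J_i(X_i(m))=\frac{1+a}\pi\int_0^1\!\!\int_m^1\!\!\int_0^m\Gamma\big(X_i(m_1),X_i(m_2),X_i(m_3)\big)\dd m_1\dd m_2\dd m_3 .
\]
The kernel $\Gamma$ is homogeneous of degree $-1$. Its derivative in a direction $(\xi_1,\xi_2,\xi_3)$ with $0\le\xi_1\le\xi_2$ and $\xi_3\ge0$ is
\[
-\frac{\xi_2-\xi_1}{(z-y)^2}-\frac{\xi_1+\xi_3}{(y+t)^2}+\frac{(\xi_2-\xi_1)+(\xi_1+\xi_3)}{(z+t)^2}\le0 .
\]
The functions $X_2-r_-X_1$ and $r_+X_1-X_2$ are non-negative and non-decreasing. It follows that $r_-\le\mathcal J_1/\mathcal J_2\le r_+$.

On the other hand, $J_i=C_iw_i^{1+a}$, so $\mathcal J_1/\mathcal J_2$ is a constant multiple of $(X_2'/X_1')^{1+a}$. Hence $(r_+/r_-)^{1+a}\le r_+/r_-$, and $r_+=r_-$. Thus $w_2$ is a rescaling of $w_1$. The constants $c_l=-a\psi(L)$ and $c_\om=c_l/a$ are determined by $w$.
\end{proof}

\appendix
\section{On the kernel $K$}

\begin{lemma}\label{kernel}
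Let $w\ge0$ and $b\le b_0$. Intervals and norms below refer to the variable $s$. The constants may depend on $b_0$ but are unchanged by translations in $s$.
\begin{enumerate}
\item $\psi\ge b-B$, and $\int_{(0,x)}(\psi-b)_+\dd s\le C\int\min\{1,x^2/y^2\}\dd\mu(y)$.
\item For $q<\infty$, $\|\psi\|_{L^q(s,s+1)}\le C_q$, and this norm tends to $0$ as $s\to+\infty$.
\item A bound for $w$ in $L^2$, $L^\infty$ or $C^{j,\nu}$ on an interval gives, respectively, a $C^{1/2}$, log-Lipschitz or $C^{j+1,\nu}$ bound for $\psi$ on compact subintervals. Also $\|\psi\|_\infty\le C\ln(2+\|w\|_\infty)$.
\item Let $0<\eps\le1$. If $w=O(x^\eps)$ at $0$, then $\psi=b+O(x^\eps)$ at $0$. If $w=O(x^{-\eps})$ at infinity, then $\psi=O(x^{-\eps})$ at infinity.
\item If a positive function $g$ has a given log-Lipschitz modulus on a bounded interval, and $\int\mathrm{d}s/g\le C$ there, then $g\ge\delta>0$. Here $\delta$ depends only on $C$, the modulus and the length of the interval.
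\item If $a>0$ and $w\le C(1+\psi)^{1/a}$ on an interval, then on compact subintervals $w$ and $\psi$ are bounded and $\psi$ is log-Lipschitz, with uniform constants.
\end{enumerate}
\end{lemma}

\begin{proof}
The kernel $K$ is positive and exceeds $1$ on $(0,1)$. It equals $1+O(r^2)$ at $0$ and $O(r^{-2})$ at infinity. Near $t=0$, $K(e^t)$ differs from $\frac12e^{-t}\ln(1/|t|)$ by a smooth function. Elsewhere it is bounded together with its derivatives.

These facts give (1) and (4) by direct integration, and (2) by Minkowski's inequality and dominated convergence. Locally, $u'$ is a Hilbert transform of $w$ plus a smooth function. So the first part of (3) follows from the $L^2$ and H\"older bounds for that transform, together with the estimate
\[
\int_{-1}^1\big|\ln|t+h|-\ln|t|\big|\dd t\le C|h|\ln(1/|h|),\qquad|h|\le\tfrac12 .
\]
For the last bound in (3), split the convolution at $|t|=(2+\|w\|_\infty)^{-1}$.

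In (5), if $g(s_0)=\delta$, then $g(s)\le\delta+C|s-s_0|\ln(1/|s-s_0|)$ near $s_0$. The integral of the reciprocal of this bound, on either side of $s_0$, tends to infinity as $\delta\to0$.

In (6), part (2) bounds $w$ in $L^2$. Part (3) then bounds $\psi$, and hence $w$. A second use of (3) gives the log-Lipschitz bound.
\end{proof}

\end{document}
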